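\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\title{Tuza's conjecture for binary geometries of polynomial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nomoto and van der Pol conjectured that Tuza's inequality $\tau\le 2\nu$, between the triangle hitting and packing numbers, holds in every simple binary matroid without a Fano restriction. We prove the inequality for every simple binary matroid of rank $r$ with $\tau\ge C\,2^{0.96r}$, where $C$ is an absolute constant, and for every simple binary matroid of large rank and density at least $\frac14+o(1)$. The main step is to show that the largest possible difference between the fractional and integer triangle packing numbers in rank $r$ is $(3/2^{2/3}+o(1))^r$.
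\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$, let $\nu(G)$ be the largest number of pairwise edge-disjoint triangles, and let $\tau(G)$ be the smallest number of edges that meet all triangles. The edges of a maximum packing meet every triangle, so $\tau(G)\le 3\nu(G)$.

\begin{conjecture}[Tuza~\cite{Tuza}]\label{conj:tuza}
Every simple graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conjecture}

Haxell~\cite{Haxell} proved this with $66/23$ in place of $2$. Her constant was recently lowered by Yi~\cite{Yi}, Wang~\cite{Wang} and Vuong~\cite{Vuong}, the last of whom obtained $8/3$.

Both parameters make sense for simple binary matroids. The Fano plane has $\tau=3$ and $\nu=1$, and Nomoto and van der Pol proposed that it is the only obstruction.

\begin{conjecture}[\cite{NvdP}]\label{conj:geom}
Every simple binary matroid $M$ with no Fano restriction satisfies $\tau(M)\le 2\nu(M)$.
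\end{conjecture}

They proved this for cographic matroids and, using a theorem of Aharoni~\cite{Aharoni}, for matroids of critical number at most~$2$. They also treated two families of dense matroids, the projective and the Bose--Burton geometries. Our main result makes no structural assumption, and allows the density to be exponentially small in the rank.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds. Let $M$ be a simple binary matroid of rank at most $r$ with ground set $E$, and suppose that
\[
	\tau(M)\ge C\,2^{0.96r}\qquad\text{or}\qquad |E|\ge 2^{r-2}+C\,2^{0.96r}.
\]
Then $\tau(M)\le 2\nu(M)$.
\end{theorem}

Fano restrictions are allowed in Theorem~\ref{thm:main}. The proof passes through the common value $\nu^*(M)$ of the fractional packing and hitting problems. Throughout, we put
\[
	\theta=\frac{3}{2^{2/3}}=1.8898\ldots
\]

\begin{theorem}\label{thm:gap}
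Every simple binary matroid $M$ of rank at most $r$ satisfies
\[
	\nu^*(M)-\nu(M)=O(r^4\theta^r).
\]
Conversely, there are Fano-free simple binary matroids $M$ of rank at most $r$ with $\nu^*(M)-\nu(M)\ge\theta^{r-o(r)}$.
\end{theorem}

\begin{theorem}\label{thm:slack}
Every simple binary matroid $M$ of rank at most $r$ satisfies
\[
	\tau(M)\le 2\nu^*(M)-\frac{\tau(M)^2}{56\cdot 2^r}.
\]
\end{theorem}

In particular, $\tau(M)\le 2\nu(M)+O(r^4\theta^r)$ for all $M$. The proof also gives a case of Tuza's original conjecture.

\begin{corollary}\label{cor:cayley}
There is a constant $C$ such that Conjecture~\ref{conj:tuza} holds for every Cayley graph $G$ of $\bF_2^r$, with $n=2^r$ vertices, for which $\tau(G)\ge Cn^{1.96}$.
\end{corollary}

We do not prove Conjecture~\ref{conj:geom} in full, and graphic matroids of large rank are too sparse for Theorem~\ref{thm:main} to apply. In Section~\ref{sec:examples} we show that replacing $0.96$ by any number below $1/2$ would make Theorem~\ref{thm:main} false. For Fano-free matroids, the statement so obtained is equivalent to the whole of Conjecture~\ref{conj:geom}.

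For $n$-vertex graphs, Krivelevich~\cite{Krivelevich} proved that $\tau\le2\nu^*$, and Haxell and R\"odl~\cite{HaxellRodl} proved that $\nu^*-\nu=o(n^2)$. Together these give $\tau\le2\nu+o(n^2)$. Chapuy et al.~\cite{Chapuy} improved Krivelevich's bound by a term of order $\sqrt{\nu^*}$, while Baron and Kahn~\cite{BaronKahn} showed that the factor~$2$ is asymptotically tight even for dense graphs. The Haxell--R\"odl error term admits no power saving, since a Ruzsa--Szemer\'edi construction~\cite{RS} gives $n^{2-o(1)}$ edge-disjoint copies of $K_4$ that span no other triangle. Theorem~\ref{thm:gap} shows that binary geometries behave differently.

The reason is the polynomial method of Croot, Lev and Pach~\cite{CLP} and Ellenberg and Gijswijt~\cite{EG}, as applied to tricoloured sum-free sets in~\cite{Blasiak}. The closest result we know to Theorem~\ref{thm:gap} is the sharp arithmetic removal lemma of Fox and Lov\'asz~\cite{FoxLovasz}, from which we take the idea of sampling a random subspace. We extend their bound to the families of triangles that violate a linear inequality, and make it sensitive to unequal degrees. Such families arise from the dual of a penalised packing programme, and this lets us control a near-optimal fractional packing at every scale at once.

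\section{Preliminaries and notation}

\subsection{Simple binary matroids}

We identify a simple binary matroid $M$ of rank at most $r$, where $r\ge1$, with a set $E$ of nonzero vectors in $V=\bF_2^r$. A \emph{triangle} is a set $\{a,b,c\}\subseteq E$ with $a+b+c=0$. Three nonzero vectors with sum zero are necessarily distinct, and two triangles share at most one element.

For $y\colon E\to\bR$ and a triangle $T$, write $y(T)=\sum_{e\in T}y(e)$. All constants in $O(\cdot)$ are absolute. We define $\kappa$ by $\theta=2^{1-\kappa}$, so that
\[
	\kappa=\tfrac53-\log_23=0.0817\ldots<\tfrac1{12}.
\]

\subsection{Packings and hitting sets}

A \emph{packing} is a family of disjoint triangles, and a \emph{hitting set} is a subset of $E$ that meets all triangles. Their optimal sizes are $\nu(M)$ and $\tau(M)$. A \emph{fractional packing} assigns weights $x_T\ge0$ to the triangles so that the \emph{load} $\sum_{T\ni e}x_T$ of every element $e$ is at most~$1$. We write $x(\cC)=\sum_{T\in\cC}x_T$, and $|x|$ for the total weight. A \emph{fractional hitting set} is a function $y\ge0$ on $E$ with $y(T)\ge1$ for all triangles~$T$. By linear programming duality, the maximum of $|x|$ equals the minimum of $\sum_ey(e)$; this is $\nu^*(M)$.

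\subsection{3-uniform hypergraphs}

A hypergraph is \emph{linear} if any two edges share at most one vertex. The triangles of a simple binary matroid form such a hypergraph, and so do the triangles of a simple graph, regarded as sets of edges. We use the terminology above for all of these.

\begin{theorem}[Molloy and Reed~\cite{MolloyReed}]\label{thm:MR}
The edges of a linear $3$-uniform hypergraph of maximum degree at most $\Delta$, where $\Delta\ge2$, can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ packings.
\end{theorem}

We need to round fractional packings whose weights have many different orders of magnitude.

\begin{lemma}\label{lem:round}
There is a constant $C_0$ with the following property. Let $x$ be a fractional packing in a linear $3$-uniform hypergraph $\cH$, and let $\cC_1,\dots,\cC_J$ be disjoint sets of edges of positive weight. Write $\ell_j(v)=\sum_{T\in\cC_j,\,T\ni v}x_T$. Suppose that $\Delta_j>0$ and $\cG_j\subseteq\cC_j$ satisfy
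\begin{equation}\label{eq:good}
	\Delta_j\,x_T\le\prod_{v\in T}\ell_j(v)\qquad\text{for all }T\in\cG_j.
\end{equation}
Then $\cH$ has a packing of size at least
\begin{equation}\label{eq:value}
	\sum_{j=1}^J\bigl(1-C_0\Delta_j^{-1/4}\bigr)\,x(\cG_j).
\end{equation}
\end{lemma}

\begin{proof}
By taking $C_0$ large, we may ignore all $j$ with $\Delta_j<9$. Independently give each vertex $v$ at most one label, choosing $j$ with probability $\ell_j(v)$. Then, independently for each $T\in\cG_j$ whose three vertices have label $j$, \emph{pick} $T$ with probability $\Delta_jx_T/\prod_{v\in T}\ell_j(v)$. Overall, $T$ is picked with probability $\Delta_jx_T$.

Condition on $T\in\cG_j$ being picked, and let $v\in T$. The other edges of $\cG_j$ through $v$ meet $T$ and each other only in~$v$. They are therefore picked independently, an edge $T'$ with probability $\Delta_jx_{T'}/\ell_j(v)$. The number picked has mean and variance at most $\Delta_j$, so by Chebyshev's inequality it exceeds $\Delta_j+\Delta_j^{3/4}$ with probability at most $\Delta_j^{-1/2}$.

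Let $\cH_j$ consist of the picked edges of $\cG_j$ for which this happens at none of their vertices. Then $\bE|\cH_j|\ge(1-3\Delta_j^{-1/2})\Delta_jx(\cG_j)$, and $\cH_j$ has maximum degree at most $\Delta_j+\Delta_j^{3/4}+1$. By Theorem~\ref{thm:MR}, it contains a packing of size at least $|\cH_j|/(\Delta_j+O(\Delta_j^{3/4}))$. The $\cH_j$ are vertex-disjoint, and the lemma follows on taking expectations.
\end{proof}

\section{Fractional packings}

In this section we prove the upper bound in Theorem~\ref{thm:gap}.

\subsection{Sum-free sets with weights}

The first lemma is a variant of the slice rank bound for tricoloured sum-free sets~\cite{Blasiak}. The argument with leading terms is due to Sawin and Tao~\cite{SawinTao}.

\begin{lemma}\label{lem:slice}
Let $\pi\colon V\to\bF_2^s$ be a linear map with kernel of dimension $n$, and let $A_1,A_2,A_3\subseteq\bF_2^s$. For each $i$ in a finite set $I$, let $a_i,b_i,c_i\in V$ and $\alpha_i,\beta_i,\gamma_i\in\bR$ satisfy
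\[
	\pi(a_i)\in A_1,\quad\pi(b_i)\in A_2,\quad\pi(c_i)\in A_3,\quad a_i+b_i+c_i=0,\quad\alpha_i+\beta_i+\gamma_i=0.
\]
Suppose that $\alpha_i+\beta_j+\gamma_l>0$ whenever $a_i+b_j+c_l=0$ and $i,j,l$ are not all equal. Then
\[
	|I|\le3\bigl(|A_1||A_2||A_3|\bigr)^{1/3}\theta^n.
\]
\end{lemma}

\begin{proof}
We may assume that $I$ is nonempty. Put $g=(|A_1||A_2||A_3|)^{1/3}$ and $h_k=n/3+\log_2(g/|A_k|)$, so that $h_1+h_2+h_3=n$. Consider the trilinear form
\[
	F(u,v,w)=\sum_{i,j,l\in I}\mathbf 1[a_i+b_j+c_l=0]\,u_iv_jw_l\qquad(u,v,w\in\bF_2^I).
\]

\begin{claim}
$F$ vanishes on a product $U_1\times U_2\times U_3$ of subspaces, each of codimension at most $g\theta^n$.
\end{claim}

\begin{proof}[Proof of claim]
Choose linear functionals $\rho_1,\dots,\rho_n$ on $V$ that restrict to coordinates on $\ker\pi$. For $S\subseteq[n]$, write $\rho_S=\prod_{t\in S}\rho_t$. Over $\bF_2$,
\begin{equation}\label{eq:expand}
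	\mathbf 1[a+b+c=0]=\mathbf 1[\pi(a)+\pi(b)+\pi(c)=0]\sum_{S_1,S_2,S_3}\rho_{S_1}(a)\rho_{S_2}(b)\rho_{S_3}(c),
\end{equation}
where the sum is over triples of disjoint subsets of $[n]$; this is the expansion of $\prod_t(1+\rho_t(a)+\rho_t(b)+\rho_t(c))$. In each term, $|S_k|\le h_k$ for some~$k$.

Let $U_1$ consist of all $u$ such that $\sum_{i:\,\pi(a_i)=\xi}\rho_S(a_i)u_i=0$ for all $\xi\in A_1$ and all $S$ with $|S|\le h_1$. Define $U_2$ and $U_3$ in the same way from the $b_i$ and the $c_i$. By~\eqref{eq:expand}, after fixing the values of $\pi(a_i)$, $\pi(b_j)$ and $\pi(c_l)$, the form $F$ is a sum of products of three linear forms, one of which vanishes on its $U_k$. Finally, $\sum_{S\subseteq[n]}2^{-|S|}=(3/2)^n$, so the codimension of $U_k$ is at most $|A_k|\,2^{h_k}(3/2)^n=g\theta^n$.
\end{proof}

Order $I$ in three ways, by increasing values of $\alpha$, of $\beta$ and of $\gamma$. Break ties in the first order by a fixed order of $I$, in the second by its reverse, and in the third arbitrarily. Let $L_k$ be the set of indices that occur as the last element, in the $k$th order, of the support of a nonzero vector in $U_k$. By Gaussian elimination, $|L_k|=\dim U_k$.

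Suppose that $|I|>3g\theta^n$. Then there is an $m\in L_1\cap L_2\cap L_3$. Choose $u\in U_1$, $v\in U_2$ and $w\in U_3$ whose supports end at $m$ in the respective orders. A nonzero term $(i,j,l)$ of $F(u,v,w)$ has $\alpha_i+\beta_j+\gamma_l\le\alpha_m+\beta_m+\gamma_m=0$, so $i=j=l$. Equality then holds, so $\alpha_i=\alpha_m$ and $\beta_i=\beta_m$, and the tie-breaking rule gives $i=m$. Hence $F(u,v,w)=1$, a contradiction.
\end{proof}

\subsection{Threshold families}

A \emph{threshold family} is a set of the form
\[
	\cV=\{T:T\text{ is a triangle of }M\text{ and }y(T)<t\},
\]
where $y\colon E\to\bR$ and $t\in\bR$. The \emph{degree} of an element is the number of members of $\cV$ that contain it.

\begin{lemma}\label{lem:count}
Let $\cV$ be a threshold family, let $D\ge1$, and let $\sqrt D\le d_1,d_2,d_3\le D$. The number of members of $\cV$ that can be ordered as $(a,b,c)$ so that $a$, $b$ and $c$ have degree at most $d_1$, $d_2$ and $d_3$, respectively, is
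\[
	O\bigl((d_1d_2d_3)^{1/3}D^\kappa\theta^r\bigr).
\]
\end{lemma}

\begin{proof}
Let $m$ be the number in question, and fix one such ordering for each of the $m$ triangles. If $D>2^r$, then $m\le2^r\min_kd_k$ and $2^r\le D^\kappa\theta^r$, as required. So assume that $D\le2^r$.

Choose an integer $s$ with $18D\le2^s<36D$. For $\{k,k',k''\}=\{1,2,3\}$, put
\[
	p_k=\frac16\sqrt{\frac{d_k}{d_{k'}d_{k''}}}\le\frac16,
\]
so that $p_{k'}p_{k''}=1/(36d_k)$ and $p:=p_1p_2p_3=(d_1d_2d_3)^{-1/2}/216$. Let $\pi\colon V\to\bF_2^s$ be a uniformly random linear map. Let $A_k$ contain each point of $\bF_2^s$ with probability $p_k$, all choices being independent.

Call an ordering $(a,b,c)$ of a member of $\cV$ \emph{selected} if $\pi(a)\in A_1$, $\pi(b)\in A_2$ and $\pi(c)\in A_3$. This has probability $p$, whatever the value of $\pi$. Call it \emph{isolated} if it is selected, and no other selected ordering of a member of $\cV$ agrees with it in any coordinate.

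Let $(a,b,c)$ be one of the $m$ fixed orderings. There are at most $2d_1$ other orderings $(a,b',c')$ of members of $\cV$. For each of them, $\pi(b')=\pi(b)$ has probability $2^{-s}$. If $\pi(b')\ne\pi(b)$, then also $\pi(c')\ne\pi(c)$. So, given that $(a,b,c)$ is selected, $(a,b',c')$ is selected with probability at most $p_2p_3+2^{-s}$. The other two coordinates are symmetric. The conditional probability that $(a,b,c)$ is not isolated is therefore at most
\[
	\sum_{k=1}^32d_k\Bigl(\frac1{36d_k}+2^{-s}\Bigr)\le\frac16+\frac13=\frac12.
\]
Let $(a_i,b_i,c_i)$, $i\in I$, be the isolated triples among the $m$ fixed ones. Then $\bE|I|\ge mp/2$.

Suppose that $a_i+b_j+c_l=0$, where $i,j,l$ are not all equal. If the triangle $\{a_i,b_j,c_l\}$ were in $\cV$, then $(a_i,b_j,c_l)$ would be selected, and by isolation it would equal each of the triples $i$, $j$ and $l$. So it is not in $\cV$, and
\[
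	y(a_i)+y(b_j)+y(c_l)\ge t>y(a_l)+y(b_l)+y(c_l).
\]
Thus Lemma~\ref{lem:slice} applies with $\alpha_i=y(a_i)$, $\beta_i=y(b_i)$ and $\gamma_i=-y(a_i)-y(b_i)$, and gives
\[
	|I|\le3\bigl(|A_1||A_2||A_3|\bigr)^{1/3}|\ker\pi|^{1-\kappa}.
\]
We have $\bE|\ker\pi|\le1+2^{r-s}\le37\cdot2^{r-s}$. By independence and Jensen's inequality,
\[
	mp/2\le3p^{1/3}2^s\bigl(37\cdot2^{r-s}\bigr)^{1-\kappa}=O\bigl(p^{1/3}D^\kappa\theta^r\bigr).
\]
As $p^{-2/3}=36(d_1d_2d_3)^{1/3}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $\cV$ be a threshold family of maximum degree at most $D$, where $D\ge1$. Then $|\cV|=O(D^{1+\kappa}\theta^r)$, and some set of $O(D^\kappa\theta^r)$ elements meets every member of $\cV$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:count} with $d_1=d_2=d_3=D$. For the second, delete elements of current degree greater than $D/2$, one at a time, until none remains. This takes at most $2|\cV|/D=O(D^\kappa\theta^r)$ steps. What remains is a threshold family of a restriction of $M$, with maximum degree at most $D/2$. Repeat until the bound on the degree is less than~$1$. The numbers of deletions are bounded by a geometric series with ratio $2^{-\kappa}$.
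\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:gap}}

By Lemma~\ref{lem:round}, it suffices to prove the following.

\begin{lemma}\label{lem:structure}
Let $M$ be a simple binary matroid of rank at most $r$. There are a fractional packing $x$ of $M$ and choices of $\cC_j$, $\cG_j$ and $\Delta_j$, as in Lemma~\ref{lem:round}, for which the sum~\eqref{eq:value} is at least $\nu^*(M)-O(r^4\theta^r)$.
\end{lemma}

\begin{proof}
Let $x$ be a fractional packing that maximises
\[
	\sum_T\Bigl(x_T-\tfrac{10}{11}x_T^{11/10}\Bigr).
\]
By first-order optimality, $x$ also maximises, over all fractional packings, the linear function with coefficients $1-x_T^{1/10}$. By duality, there is a function $y\ge0$ on $E$, supported on elements of load~$1$, such that
\begin{equation}\label{eq:dual}
	y(T)\ge1-x_T^{1/10}\quad\text{for all triangles $T$, with equality if }x_T>0.
\end{equation}
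For integers $j\ge0$, put
\[
	\cV_j=\{T:x_T>2^{-j}\}=\{T:y(T)<1-2^{-j/10}\},
\]
where the two descriptions agree by~\eqref{eq:dual}. By the first, $\cV_j$ has maximum degree less than $2^j$, and $\cV_0=\emptyset$. By the second, $\cV_j$ is a threshold family. For $j\ge1$, let $\cC_j=\cV_j\setminus\cV_{j-1}$. Lemma~\ref{lem:hit} gives
\begin{equation}\label{eq:sizes}
	|\cV_j|=O(2^{j(1+\kappa)}\theta^r)\qquad\text{and}\qquad x(\cC_j)\le2^{1-j}|\cV_j|=O(2^{j\kappa}\theta^r).
\end{equation}

\begin{claim}\label{claim:optimal}
$|x|\ge\nu^*(M)-O(\theta^r)$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{lem:hit}, some set $X_j$ of $O(2^{j\kappa}\theta^r)$ elements meets every member of $\cV_j$. A triangle $T\in\cC_j$ has $y(T)\ge1-2^{-(j-1)/10}$, and a triangle of weight zero has $y(T)\ge1$. So
\[
	y+\sum_{j\ge1}2^{-(j-1)/10}\,\mathbf 1_{X_j}
\]
is a fractional hitting set. As $\kappa<1/10$, its total weight is $\sum_ey(e)+O(\theta^r)$. Since $y$ is supported on elements of load~$1$, \eqref{eq:dual} gives $\sum_ey(e)=\sum_Tx_T\,y(T)\le|x|$.
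\end{proof}

We use only the classes $\cC_1,\dots,\cC_{2r}$. There are at most $4^r$ triangles, so those outside these classes have total weight at most~$1$. Put $\Delta_j=2^{j/2-1}$, and let $\cG_j$ be the set of all $T\in\cC_j$ that satisfy~\eqref{eq:good}.

\begin{claim}\label{claim:good}
$x(\cC_j\setminus\cG_j)=O(j^3\theta^r)$.
\end{claim}

\begin{proof}[Proof of claim]
Write $D=2^j$, and let $\deg(e)$ denote degree in $\cV_j$. Call $T\in\cC_j$ \emph{exceptional} if
\begin{enumerate}
	\item[(a)] $\prod_{e\in T}\deg(e)<D^{3-3\kappa}$, or
	\item[(b)] $\ell_j(e)<D^{-1-\kappa}\deg(e)$ for some $e\in T$.
\end{enumerate}
If $T$ is not exceptional then, as $6\kappa<1/2$ and $x_T\le2/D$,
\[
	\prod_{e\in T}\ell_j(e)\ge D^{-3-3\kappa}D^{3-3\kappa}\ge D^{-1/2}\ge\Delta_jx_T.
\]
So $T\in\cG_j$, and it remains to bound the weight of the exceptional triangles.

By~\eqref{eq:sizes}, the triangles that satisfy~(b) have total weight at most
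\[
	\sum_eD^{-1-\kappa}\deg(e)=3D^{-1-\kappa}|\cV_j|=O(\theta^r).
\]

Let $T$ satisfy~(a). For $e\in T$, let $d(e)$ be the least power of~$2$ that is at least $\max\{\deg(e),\sqrt D\}$; then $\sqrt D\le d(e)\le D$. If all three degrees are at least $\sqrt D$, then $\prod_{e\in T}d(e)\le8D^{3-3\kappa}$. Otherwise $\prod_{e\in T}d(e)\le2D^{5/2}\le8D^{3-3\kappa}$. There are at most $j^3$ possibilities for the three numbers $d(e)$. By Lemma~\ref{lem:count}, each of them accounts for $O(D^{1-\kappa}D^\kappa\theta^r)=O(D\theta^r)$ triangles, and each triangle has weight at most $2/D$.
\end{proof}

By Claims~\ref{claim:optimal} and~\ref{claim:good}, $\sum_{j\le2r}x(\cG_j)\ge\nu^*(M)-O(r^4\theta^r)$. By~\eqref{eq:sizes} and $\kappa<1/8$,
\[
	\sum_{j\le2r}\Delta_j^{-1/4}x(\cG_j)=O\Bigl(\sum_{j\ge1}2^{j(\kappa-1/8)}\theta^r\Bigr)=O(\theta^r).
\]
This completes the proof.
\end{proof}

\section{Hitting sets}

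In this section we prove Theorems~\ref{thm:slack} and~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:slack}}

The first step combines a threshold with a random hyperplane, in the spirit of the roundings in~\cite{Krivelevich,GS}. It wins unless most of the fractional weight lies on elements of weight close to $1/2$. In that case we gain by keeping the elements in a translate of a triangle-free set.

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Write $\tau=\tau(M)$ and $\delta=2\nu^*(M)-\tau$, and let $y$ be an optimal fractional hitting set. Let $f$ be a uniformly random linear functional on $V$. Each element has $f(e)=0$ with probability $1/2$, and every triangle contains such an element. In particular, $|E|\ge2\tau$.

Choose $t$ uniformly from $[1/3,1/2]$, independently of $f$, and let
\[
	X=\{e:y(e)\ge t\}\cup\{e:y(e)>1-2t\text{ and }f(e)=0\}.
\]
If all elements of a triangle have weight less than $t$, then all have weight greater than $1-2t$. So $X$ is a hitting set. An element of weight $u$ lies in $X$ with probability $2u-\sigma(u)$, where
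\[
	\sigma(u)=\begin{cases}u/2&\text{if }0\le u\le1/3,\\1/2-u&\text{if }1/3\le u\le1/2,\\2u-1&\text{if }u\ge1/2.\end{cases}
\]
It follows that
\begin{equation}\label{eq:sigma}
	0\le\sum_{e\in E}\sigma(y(e))\le\delta.
\end{equation}

Put
\[
	K=\{e:y(e)<1/5\},\qquad S=E\setminus K,\qquad P=\{e:1/5\le y(e)\le3/5\}.
\]
The set $K$ is triangle-free, so $|S|\ge\tau$. We have $1\le2u+6\sigma(u)$ for $u\ge1/5$, and $\sigma(u)>1/5$ for $u>3/5$. Hence~\eqref{eq:sigma} gives $|S|\le\tau+7\delta$ and $|S\setminus P|\le5\delta$. Therefore
\begin{equation}\label{eq:PK}
	|P|\ge\tau-5\delta\qquad\text{and}\qquad|K|\ge\tau-7\delta.
\end{equation}

Choose $v\in V$ uniformly, independently of $f$, and let
\[
	Y=\{e\in P\cap(v+K):f(e)=1\}.
\]
Then $K\cup Y$ is triangle-free. Indeed, a triangle in $K\cup Y$ with at least two elements in $K$ would have $y(T)<1$. If a triangle had two elements $v+k$ and $v+k'$ in $Y$ and its third in $K$, then $\{k,k',k+k'\}$ would be a triangle in $K$. Finally, $f$ vanishes somewhere on every triangle, so none lies in $Y$.

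Thus $S\setminus Y$ is a hitting set, and $|Y|\le|S|-\tau\le7\delta$. Taking expectations gives
\[
	\frac{|P||K|}{2^{r+1}}\le7\delta.
\]
If $\delta\le\tau/14$, then $|P|,|K|\ge\tau/2$ by~\eqref{eq:PK}, so $\delta\ge\tau^2/(56\cdot2^r)$. If $\delta>\tau/14$, the same bound holds because $\tau\le2^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Dense matroids with small hitting sets can be handled directly.

\begin{lemma}\label{lem:quarter}
If $|E|>2^{r-2}+9\tau(M)$, then $\tau(M)=\nu(M)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(M)$, and let $R$ be the set of elements that lie in more than $3\tau$ triangles. Suppose that a triangle $\{a,b,c\}$ avoids $R$. The size of $E\cap(E+a)$ is twice the number of triangles through $a$, and similarly for $b$ and $c$. So any two of the sets $E$, $E+a$, $E+b$ and $E+c$ share at most $6\tau$ vectors. This gives $4|E|-36\tau\le2^r$, a contradiction. Hence $R$ is a hitting set.

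An element outside a minimum hitting set lies in at most $\tau$ triangles, so $|R|=\tau$. For each $e\in R$ in turn, choose a triangle through $e$ that avoids $R\setminus\{e\}$ and all triangles chosen earlier. This is possible, as fewer than $3\tau$ elements are to be avoided, and each of them lies in at most one triangle with~$e$. The chosen triangles form a packing of size $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_1r^4\theta^r$ bound the error term in Lemma~\ref{lem:structure}. Since $\theta<2^{0.92}$, there is a constant $C_2$ such that $C_2^2\,2^{0.92r}/56\ge2C_1r^4\theta^r$ for all~$r$. If $\tau(M)\ge C_22^{0.96r}$, then Theorem~\ref{thm:slack} gives
\begin{equation}\label{eq:final}
	\tau(M)\le2\bigl(\nu^*(M)-C_1r^4\theta^r\bigr),
\end{equation}
and the right-hand side is at most $2\nu(M)$ by Lemmas~\ref{lem:round} and~\ref{lem:structure}. If $\tau(M)<C_22^{0.96r}$ and $|E|\ge2^{r-2}+9C_22^{0.96r}$, then Lemma~\ref{lem:quarter} applies. So we may take $C=9C_2$.
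\end{proof}

\section{Geometries}

We finish with two applications, and with examples that limit how far the results can be improved.

\subsection{Cayley graphs}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
Let $G$ be the Cayley graph of $V$ with connection set $E$, and let $M$ be the matroid on $E$. Label each edge $uv$ by $u+v$, so that every label is used $n/2$ times. The labels of a triangle of $G$ form a triangle of $M$. Hence $\tau(G)\le\frac n2\tau(M)$, and for $C\ge C_2$ the hypothesis implies~\eqref{eq:final}.

Each triangle $T$ of $M$ labels $n$ triangles of $G$, and each edge whose label is in $T$ lies in exactly two of them. Take $x$, $\cC_j$, $\cG_j$ and $\Delta_j$ from Lemma~\ref{lem:structure}. Give each triangle of $G$ labelled by $T$ the weight $x_T/2$, and put it in the same classes as~$T$. The loads $\ell_j$ are unchanged, \eqref{eq:good} still holds, and the sum~\eqref{eq:value} is multiplied by $n/2$. By Lemma~\ref{lem:round} and~\eqref{eq:final},
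\[
	2\nu(G)\ge n\bigl(\nu^*(M)-C_1r^4\theta^r\bigr)\ge\tfrac n2\tau(M)\ge\tau(G).\qedhere
\]
\end{proof}

\subsection{Matroids with small sumsets}

The size of the ambient space can be replaced by the size of a sumset.

\begin{proposition}
Let $M$ be a simple binary matroid on $E\subseteq V$, and let $\Sigma$ be the set of sums of three vectors from $E\cup\{0\}$. If $\tau(M)\ge C|\Sigma|^{0.96}$, with $C$ as in Theorem~\ref{thm:main}, then $\tau(M)\le2\nu(M)$.
\end{proposition}

\begin{proof}
Let $W$ be a maximal subspace of $V$ with $W\cap\Sigma=\{0\}$. By maximality $\Sigma+W=V$, so $|V/W|\le|\Sigma|$. The quotient map sends $E$ injectively to a set of nonzero vectors, and it neither creates nor destroys triangles. Apply Theorem~\ref{thm:main} to the image.
\end{proof}

\subsection{Extremal examples}\label{sec:examples}

Kleinberg, Sawin and Speyer~\cite{KSS} proved that there are $m\ge\theta^{n-o(n)}$ triples $(a_i,b_i,c_i)$ of vectors in $\bF_2^n$ such that $a_i+b_j+c_l=0$ if and only if $i=j=l$.

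\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Take such triples with $n=r-3$, and let $\omega_1,\omega_2,\omega_3$ be the nonzero vectors of $\bF_2^2$. In $\bF_2^n\times\bF_2^2\times\bF_2$, let $E$ consist of the vectors
\[
	(a_i,\omega_1,\varepsilon),\quad(b_i,\omega_2,\varepsilon),\quad(c_i,\omega_3,\varepsilon)\qquad(i\in[m],\ \varepsilon\in\bF_2).
\]
The middle coordinates of a triangle are $\omega_1$, $\omega_2$ and $\omega_3$, so its elements have the same index~$i$. The six vectors with a given index form a copy of $M(K_4)$. The matroid is therefore Fano-free, with $\nu=m$ and $\tau=\nu^*=2m$.
\end{proof}

In particular, Tuza's inequality can hold with equality when $\tau\ge\theta^{r-o(r)}$. An arbitrary matroid can be repeated at a lower rate.

\begin{proposition}\label{prop:copies}
Let $M_0$ be a simple binary matroid. There is a $c>0$ such that, for all large $r$, some simple binary matroid of rank at most $r$ is a union of at least $c\,2^{r/2}$ disjoint copies of $M_0$, with each triangle contained in one copy.
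\end{proposition}

\begin{proof}
Let $M_0$ have ground set $E_0\subseteq\bF_2^k$, and put $t=\lfloor2^{r/2}/(2\cdot8^{k/2})\rfloor$. Choose independent uniformly random linear maps $\varphi_1,\dots,\varphi_t\colon\bF_2^k\to V$. Consider the relations $\sum_{i\in Q}\varphi_i(u_i)=0$, where $Q\subseteq[t]$ has size $1$, $2$ or $3$ and all $u_i$ are nonzero. There are at most $2\cdot8^kt^3$ of them, and each holds with probability $2^{-r}$. So for some choice of the maps at most $t/2$ relations hold. Discard one index from each. The sets $\varphi_i(E_0)$ for the remaining indices are the required copies.
\end{proof}

Taking $M_0$ to be the Fano plane shows that the exponent $0.96$ in Theorem~\ref{thm:main} cannot be replaced by a number below $1/2$. If instead $M_0$ is a counterexample to Conjecture~\ref{conj:geom}, then so is the matroid in Proposition~\ref{prop:copies}. Thus Conjecture~\ref{conj:geom} is equivalent to its special case $\tau(M)\ge2^{\lambda r}$, for $r$ large and any fixed $\lambda<1/2$.

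Finally, let $F\subseteq V$ be a Fano plane, let $W$ be a subspace complementary to its span, and let $e\in F$. The only triangles in $F\cup(e+W)$ are those of $F$. So the density $1/4$ in Theorem~\ref{thm:main} cannot be lowered below $1/8$ while Fano restrictions are allowed.

\end{document}
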